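\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref,bm}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bA}{\bm{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Two phase micropolar fluid flow with nonlocal energies: Weak existence by a single Galerkin limit}
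\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan and Lam on global weak solutions to a nonlocal Navier--Stokes--Cahn--Hilliard system for two micropolar fluids with unmatched densities and a singular potential. The three successive limits of the original proof are replaced by one Galerkin limit, in which the potential and the density are left unchanged and no regularising term is added. The scalar unknown is the local part of the chemical potential, which keeps the phase field in $(-1,1)$, and the scalar Galerkin space contains the products of the velocity modes, which gives an exact energy identity. The proof requires only a $C^2$ potential and continuous coefficients.
\end{abstract}

\section{Introduction}
In a micropolar fluid \cite{Eringen} the particles carry a micro-rotation $\bo$ in addition to their velocity $\bu$. Chan and Lam \cite{CL} studied mixtures of two such fluids by means of a nonlocal and micropolar version of the diffuse interface model of Abels, Garcke and Gr\"un (AGG) \cite{AGG}. With the surface tension and the interfacial thickness set to one, this nMAGG model is
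\begin{subequations}\label{model}
\begin{align}
& \div \bu = 0, \\
& \pd_t(\rho \bu) + \div((\rho \bu + \bJ) \otimes \bu) - \div(2\eta \D\bu + 2\eta_r \W\bu) + \nabla p = \mu \nabla \phi + 2 \curl(\eta_r \bo), \\
& \pd_t(\rho \bo) + \div((\rho \bu + \bJ) \otimes \bo) - \div(c_0 (\div \bo) \mathbb{I} + 2c_d \D\bo + 2c_a \W\bo) \\
\notag & \quad = 2\eta_r(\curl \bu - 2\bo), \\
& \pd_t \phi + \bu \cdot \nabla \phi = \div(m \nabla \mu), \\
& \mu = a\phi - K \star \phi + F'(\phi).
\end{align}
\end{subequations}
Here $\phi$ is the phase field, $\mu$ the chemical potential and $p$ the pressure, and $\D$ and $\W$ are the symmetric and antisymmetric parts of the gradient. The mobility $m$ and the viscosities $\eta, \eta_r, c_0, c_d, c_a$ depend on $\phi$. If $\overline{\rho}_1, \overline{\rho}_2 > 0$ are the densities of the pure fluids, then
\begin{equation}\label{rho:J}
\rho = \rho(\phi) = \tfrac{\overline{\rho}_1 + \overline{\rho}_2}{2} + \tfrac{\overline{\rho}_1 - \overline{\rho}_2}{2} \phi, \qquad \bJ = - \tfrac{\overline{\rho}_1 - \overline{\rho}_2}{2} m(\phi) \nabla \mu.
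\end{equation}
The potential $F$ is singular at $\pm 1$, and $(K \star \phi)(x) = \int_\Omega K(x-y)\phi(y) \, dy$, $a = K \star 1$. The boundary conditions are either periodic or $\bu = \bo = \bm{0}$ and $\pd_{\bm{n}} \mu = 0$ on $\pd\Omega$. The system dissipates the energy
\begin{equation}\label{energy}
\cE(\bu, \bo, \phi) = \int_\Omega \frac{\rho(\phi)}{2}(|\bu|^2 + |\bo|^2) + F(\phi) + \frac{a}{2} \phi^2 - \frac12 \phi \, (K \star \phi) \, dx.
\end{equation}

The basic result on \eqref{model} is the existence of global weak solutions \cite[Theorem 3.1]{CL}, and it is the subject of this paper. The results of \cite{CL} on strong solutions and asymptotic limits are not revisited.

The difficulty in constructing weak solutions is that $\rho(\phi)$ need not be positive outside $[-1,1]$, while a regularisation of $F$ allows $\phi$ to leave this interval. The proof in \cite{CL} follows that of Frigeri \cite{Frigeri} for the nonlocal AGG model. It replaces $F$ by potentials of polynomial growth and $\rho$ by a positive nonlinear extension. The extension breaks the mass balance, so correction terms are put into the momentum equations. These are controlled in turn by sixth order viscosities and by an additional Laplacian in $\mu$. The Galerkin scheme for the resulting system needs further corrections, and three limits are then taken in succession.

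Two other methods are in use for models of this type. Abels, Depner and Garcke \cite{ADG} treat the local AGG model by an implicit time discretisation, whose steps are solved by the Leray--Schauder principle and a characterisation of the subdifferential of the energy. We refer to \cite{AT} for the case of singular kernels and to \cite{Stange} for a recent application. The semi-Galerkin method, used in \cite{GGGP} for the nonlocal AGG model in two dimensions with constant mobility, combines a fixed point argument with a separate well-posedness theory for the convective Cahn--Hilliard equation.

Our proof uses one system of ordinary differential equations and one passage to the limit. It rests on three observations:
\begin{itemize}
\item We expand $w = a\phi + F'(\phi)$, rather than $\phi$, in the Galerkin basis. Then $|\phi| < 1$ holds by definition, and neither $F$ nor $\rho$ has to be modified.
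\item We include the products of the velocity and micro-rotation modes in the scalar Galerkin space. Then $|\bu|^2 + |\bo|^2$ is an admissible test function in the mass balance, and the formal derivation of the energy identity is valid for the Galerkin solutions.
\item The Galerkin solutions do not blow up. If $w$ became unbounded, then $\phi$ would approach a function with values $\pm 1$. For a given mass such functions maximise the convex part of the energy, whereas this part decreases when $w$ is large.
\end{itemize}
The first two devices are known in other settings. The first is the use of entropy variables, see Alt and Luckhaus \cite{AL} and the boundedness-by-entropy method \cite{BDPS,Jungel}. Galerkin methods in such variables appear in \cite{BPS,KS}, and Li \cite{Li} used a similar substitution to avoid regularising the local Cahn--Hilliard equation. The second appears in the work of Gawlik and Gay-Balmaz \cite[Section 2]{GGB} on finite elements for the variable density Euler equations. Our contribution is to combine them and to add the third observation, which makes a regularising term in $w$, such as the one in \cite{Jungel}, unnecessary. The compactness arguments are the classical ones of Hopf \cite{Hopf} and Minty \cite{Minty}. No existence result for a Cahn--Hilliard or Navier--Stokes system is used.

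Section \ref{sec:prelim} fixes the setting and lists the standard facts that we need. The theorem is stated and proved in Section \ref{sec:weak}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and convention.}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\overline{f}$ for the mean value of $f$, and $Q = \Omega \times (0,T)$. Weakly continuous functions of time are indicated by $C_w$. For vector fields, $(\nabla \bv)_{ij} = \pd_i v_j$ and $(\bu \otimes \bv)_{ij} = u_i v_j$. In two dimensions we take $\bu = (u_1, u_2, 0)$ and $\bo = (0,0,\omega)$ independent of $x_3$, and likewise for test functions. With this convention both dimensions are treated at once.

\subsection{Main assumptions}
\begin{enumerate}[label=$(\mathrm{A \arabic*})$, ref=$\mathrm{A \arabic*}$]
\item \label{A1} $\Omega$ is a bounded connected open subset of $\R^d$ with $C^\infty$ boundary, or $\Omega = \mathbb{T}^d$, where $d \in \{2,3\}$.
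\item \label{A2} $K \in W^{1,1}(\R^d)$ is even. On the torus the convolution is periodic and $K \in W^{1,1}(\mathbb{T}^d)$.
\item \label{A3} The coefficients are continuous on $[-1,1]$, with $m, \eta, c_d, c_a > 0$ and $\eta_r, c_0 \geq 0$.
\item \label{A4} $F \in C^2(-1,1)$ and $F'(s) \to \pm\infty$ as $s \to \pm 1$.
\item \label{A5} For some $\hat\alpha > 0$ we have $F''(s) + a(x) \geq \hat\alpha$ for all $s \in (-1,1)$ and a.e.~$x \in \Omega$.
\end{enumerate}
The values $F(\pm 1) \in (-\infty, +\infty]$ are the one-sided limits, and $F = +\infty$ outside $[-1,1]$. By \eqref{A4} these limits exist and $F$ is bounded below. The hypotheses of \cite[Theorem 3.1]{CL} imply \eqref{A1}--\eqref{A5}. The conditions imposed there on higher derivatives of $F$ and on the sign of $a$ will not be needed.

By \eqref{A2} and Young's inequality, $f \mapsto K \star f$ is symmetric on $L^2(\Omega)$ and bounded from $L^2(\Omega)$ to $H^1(\Omega)$. Moreover $a \in C^1(\overline\Omega)$, since the convolution of an integrable and a bounded function is uniformly continuous. Hence \eqref{A5} holds for every $x \in \overline\Omega$.

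\subsection{Functional setting}\label{sec:setting}

\paragraph{Spaces for velocity and micro-rotation.}
Let $\HH_\sigma$ and $\HH^1_\sigma$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, solenoidal velocity fields. Let $\HH$ and $\HH^1$ be the spaces of micro-rotations of class $L^2$ and $H^1_0$. On the torus we use periodic fields, and as in \cite{CL} the velocities have mean zero. The Stokes operator $\bA_S$ and the Laplace operator $\bA_1$ have the domains $\HH^1_\sigma \cap H^2$ and $\HH^1 \cap H^2$. We set
\[
\cH = \HH_\sigma \times \HH, \qquad D(\bA) = D(\bA_S) \times D(\bA_1),
\]
and denote by $\mathbb{P}$ the $L^2$-orthogonal projection onto $\cH$. For $\bU = (\bu,\bo)$, $\bV = (\bv,\bz)$ in $\HH^1_\sigma \times \HH^1$ and $|\phi| \leq 1$, the viscous terms are collected in the symmetric form
\begin{align*}
b_\phi(\bU,\bV) & = (2\eta(\phi) \D\bu, \D\bv) + (\eta_r(\phi)(\curl \bu - 2\bo), \curl \bv - 2\bz) \\
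& \quad + (c_0(\phi) \div \bo, \div \bz) + (2c_d(\phi) \D\bo, \D\bz) + (2c_a(\phi) \W\bo, \W\bz).
\end{align*}
Since $2\|\D\bu\|^2 = \|\nabla \bu\|^2$ and $|\D\bo|^2 + |\W\bo|^2 = |\nabla\bo|^2$, there is $c > 0$ such that
\begin{equation}\label{coercive}
b_\phi(\bU,\bU) \geq c \|\nabla \bU\|^2.
\end{equation}

\paragraph{Eigenfunctions.}
Let $\{\bX_k\}$ be an orthonormal basis of $\cH$ consisting of pairs $(\bv, \bm{0})$ and $(\bm{0}, \bz)$, where $\bv$ and $\bz$ are eigenfunctions of $\bA_S$ and $\bA_1$. Let $\{\zeta_k\}$ be an orthonormal basis of $L^2(\Omega)$ of Neumann (or periodic) eigenfunctions of $-\Delta$, with eigenvalues $0 = \lambda_1 < \lambda_2 \leq \cdots \to \infty$. The spans of these bases are dense in $D(\bA)$ and $H^1(\Omega)$, respectively, and all the eigenfunctions are smooth on $\overline\Omega$, see \cite[Chapter I, \S 2]{Temam} for the Stokes operator. The orthogonal projection $\Pi_n$ onto $\mathrm{span}\{\zeta_1, \dots, \zeta_n\}$ has norm one on both $L^2(\Omega)$ and $H^1(\Omega)$.

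Every component $f$ of an eigenfunction with eigenvalue $\lambda$ solves $\Delta(\Delta + \lambda) f = 0$ in $\Omega$. In the Stokes case this holds because the pressure is harmonic. Solutions of homogeneous elliptic equations with constant coefficients are real analytic \cite[Theorem 8.6.1]{Hormander}, so all $\bX_k$ and $\zeta_k$ are real analytic in $\Omega$. We recall that a real analytic function on $\Omega$ is either identically zero or nonzero almost everywhere \cite{Mityagin}.

\paragraph{Multipliers.}
Let $|\varphi_k| \leq 1$, $\varphi_k \to \varphi$ in $L^2$ and $f \in C([-1,1])$. By dominated convergence, on $\Omega$ as well as on $Q$,
\begin{equation}\label{mult}
h_k \to h \text{ weakly (strongly) in } L^2 \quad \Rightarrow \quad f(\varphi_k) h_k \to f(\varphi) h \text{ weakly (strongly) in } L^2.
\end{equation}

\section{Global weak existence}\label{sec:weak}

\begin{thm}[cf.~Theorem 3.1 of \cite{CL}]\label{thm:main}
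Assume \eqref{A1}--\eqref{A5}. Let $\bU_0 = (\bu_0, \bo_0) \in \cH$, and let $\phi_0 \in L^\infty(\Omega)$ satisfy $F(\phi_0) \in L^1(\Omega)$ and $|\overline{\phi_0}| < 1$. For every $T > 0$ the system \eqref{model} has a weak solution $(\bu,\bo,\phi,\mu)$ on $[0,T]$ with the following properties:
\begin{itemize}
\item Regularity
\begin{align*}
& \bu \in C_w([0,T];\HH_\sigma) \cap L^2(0,T;\HH^1_\sigma), && \pd_t(\rho(\phi)\bu) \in L^{4/3}(0,T;D(\bA_S)^*), \\
& \bo \in C_w([0,T];\HH) \cap L^2(0,T;\HH^1), && \pd_t(\rho(\phi)\bo) \in L^{4/3}(0,T;D(\bA_1)^*), \\
& \phi \in C([0,T];L^2(\Omega)) \cap L^2(0,T;H^1(\Omega)), && \pd_t \phi \in L^2(0,T;H^1(\Omega)^*), \\
& \mu \in L^2(0,T;H^1(\Omega)), && |\phi| < 1 \text{ a.e.~in } Q.
\end{align*}
\item Equations: with $\bU = (\bu,\bo)$ and with $\rho$, $\bJ$ given by \eqref{rho:J},
\begin{subequations}\label{weak}
\begin{align}
\label{weak:U} \langle \pd_t(\rho \bU), \bV \rangle & = ((\rho \bu + \bJ) \otimes \bU, \nabla \bV) - b_\phi(\bU,\bV) - (\phi \nabla \mu, \bv), \\
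\label{weak:phi} \langle \pd_t \phi, \psi \rangle & = (\phi \bu - m(\phi) \nabla \mu, \nabla \psi)
\end{align}
for all $\bV = (\bv,\bz) \in D(\bA)$, all $\psi \in H^1(\Omega)$ and a.e.~$t \in (0,T)$, and
\begin{equation}\label{weak:mu}
\mu = a\phi - K \star \phi + F'(\phi) \quad \text{a.e.~in } Q.
\end{equation}
\end{subequations}
\item Energy inequality: for $s = 0$ and for a.e.~$s \in (0,T)$, and for every $t \in [s,T]$,
\begin{equation}\label{ene:ineq}
\cE(\bU(t),\phi(t)) + \int_s^t (m(\phi) \nabla \mu, \nabla \mu) + b_\phi(\bU,\bU) \, d\tau \leq \cE(\bU(s),\phi(s)).
\end{equation}
\item Initial conditions: $\bU(0) = \bU_0$ and $\phi(0) = \phi_0$.
\end{itemize}
\end{thm}

\begin{remark}
The choices $\bV = (\bv,\bm{0})$ and $\bV = (\bm{0},\bz)$ in \eqref{weak:U} give the two momentum equations of \cite{CL}, because $\curl \bu \cdot \curl \bv = 2\W\bu : \W\bv$ and, for Lipschitz $\eta_r$, $(\eta_r(\phi)\bo, \curl \bv) = (\curl(\eta_r(\phi)\bo), \bv)$. The bound in $L^\infty(0,T;L^p(\Omega))$ listed there follows from $|\phi| < 1$. Inequality \eqref{ene:ineq} is the one in \cite{CL} after the correction of a misprint, see Remark \ref{rem:misprint}.
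\end{remark}

The proof has three steps: we set up the Galerkin scheme, derive uniform estimates together with global solvability, and pass to the limit. We first introduce the change of variables and prove three lemmas. Put
\[
\Psi(x,s) = F(s) + \tfrac12 a(x) s^2, \qquad S(\varphi) = \int_\Omega \Psi(x,\varphi(x)) \, dx.
\]
By \eqref{A4} and \eqref{A5}, $\Psi(x,\cdot)$ is strictly convex and $\pd_s \Psi(x,\cdot)$ is a bijection from $(-1,1)$ to $\R$. Let $g(x,\cdot)$ be its inverse. The implicit function theorem gives $g \in C^1(\overline\Omega \times \R)$ and
\begin{equation}\label{g}
|g(x,r)| < 1, \qquad 0 < \pd_r g \leq 1/\hat\alpha, \qquad \nabla_x g = - g \, \pd_r g \, \nabla a.
\end{equation}
As $|F'(g(x,r)) - r| \leq \|a\|_{L^\infty}$, we have $g(x,r) \to \pm 1$ as $r \to \pm\infty$, uniformly in $x$. For a function $w$ we abbreviate $g(\cdot,w(\cdot))$ to $g(w)$. Thus $\phi = g(w)$ means that $|\phi| < 1$ and $w = a\phi + F'(\phi)$. For $w, \tilde w \in L^2(\Omega)$ and measurable $\varphi$ with $|\varphi| \leq 1$, \eqref{g} and convexity yield
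\begin{align}
\label{monotone} \hat\alpha \|g(w) - g(\tilde w)\|^2 & \leq (w - \tilde w, g(w) - g(\tilde w)), \\
\label{convex} S(g(w)) & \leq S(\varphi) + (w, g(w) - \varphi).
\end{align}
In particular, $g$ is Lipschitz continuous on $L^2(\Omega)$ and $S(g(w))$ is finite.

The first lemma is a form of the usual estimate for the mean value of the chemical potential, cf.~\cite{KNP}.

\begin{lem}\label{lem:mean}
Let $\delta \in (0,1)$. If $w \in C^1(\overline\Omega)$ and $|\overline{g(w)}| \leq 1 - \delta$, then
\[
\|w\|_{H^1} + \|g(w)\|_{H^1} \leq C_\delta (1 + \|\nabla w\|).
\]
\end{lem}

\begin{proof}
The bound for $g(w)$ follows from \eqref{g}. Let $\sigma = \overline{g(w)}$, and choose $L = L(\delta) > 0$ such that $\pm g(x,r) \geq 1 - \delta/2$ for $\pm r \geq L$. Treating $|r| \geq L$ and $|r| < L$ separately, we find $\frac\delta2 |r| \leq r(g(x,r) - \sigma) + 3L$ for all $x$ and $r$. Since $g(w) - \sigma$ has mean zero and is bounded by $2$, Poincar\'e's inequality gives
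\[
\tfrac\delta2 \|w\|_{L^1} \leq (w - \overline{w}, g(w) - \sigma) + 3L|\Omega| \leq C\|\nabla w\| + 3L|\Omega|.
\]
This bounds $\overline{w}$, and hence $\|w\|_{H^1}$.
\end{proof}

The second lemma will exclude blow-up.

\begin{lem}\label{lem:level}
Let $Z \subset C(\overline\Omega)$ be a finite dimensional space whose nonzero elements are nonzero a.e. Let $|\sigma| < 1$ and $Z^\sigma = \{w \in Z : \overline{g(w)} = \sigma\}$. For every $w^* \in Z^\sigma$, the set $\{w \in Z^\sigma : S(g(w)) \leq S(g(w^*))\}$ is bounded.
\end{lem}

\begin{proof}
Otherwise it contains a sequence with $\|w_k\| \to \infty$ and $w_k/\|w_k\| \to \zeta \in Z \setminus \{0\}$. Since $\zeta \neq 0$ a.e., we have $g(w_k) \to \chi := \operatorname{sign} \zeta \in \{-1,1\}$ a.e. Therefore $\overline{\chi} = \sigma$, and $S(\chi) \leq S(g(w^*)) < \infty$ by Fatou's lemma. As $|\sigma| < 1$, the function $\chi$ takes both values on sets of positive measure, so $F(1)$ and $F(-1)$ are finite. Let $\ell$ be the affine function with $\ell(\pm 1) = F(\pm 1)$. By strict convexity, $\Psi(x,s) \leq \frac12 a(x) + \ell(s)$ on $[-1,1]$, with equality exactly at $s = \pm 1$. Hence
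\[
S(g(w^*)) < \frac12 \int_\Omega a \, dx + |\Omega| \, \ell(\sigma) = S(\chi),
\]
which is a contradiction.
\end{proof}

The third lemma is Hopf's compactness argument \cite{Hopf}.

\begin{lem}\label{lem:compact}
Let $(f_n)$ be bounded in $L^\infty(0,T;L^2(\Omega)) \cap L^2(0,T;H^1(\Omega))$, and let $f_n(t) \rightharpoonup f(t)$ in $L^2(\Omega)$ for a.e.~$t$. Then $f_n \to f$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1(\Omega))$.
\end{lem}

\begin{proof}
For every $k$,
\[
\|f_n - f_l\|_{L^2(Q)}^2 \leq \int_0^T \|\Pi_k(f_n - f_l)\|^2 \, dt + \lambda_{k+1}^{-1} \|\nabla(f_n - f_l)\|_{L^2(Q)}^2.
\]
The integral tends to zero as $n, l \to \infty$ by dominated convergence, and the last term is at most $C/\lambda_{k+1}$. So $(f_n)$ is a Cauchy sequence in $L^2(Q)$, and its limit must be $f$. The weak convergence follows from the boundedness in $L^2(0,T;H^1(\Omega))$.
\end{proof}

\subsection{Galerkin scheme}
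Define
\[
\cH_n = \mathrm{span}\{\bX_i : i \leq n\}, \qquad Z_n = \mathrm{span}\{\zeta_i, \ \bX_i \cdot \bX_j : i,j \leq n\}, \qquad K_n f = \Pi_n (K \star \Pi_n f).
\]
The space $Z_n$ contains the constants, the range of $K_n$, and $|\bV|^2$ for all $\bV \in \cH_n$. Its elements are smooth on $\overline\Omega$ and real analytic in $\Omega$, so Lemma \ref{lem:level} applies to it. The operators $K_n$ are symmetric and satisfy $\|K_n f\|_{H^1} \leq C\|f\|$. Moreover, $K_n f_n \to K \star f$ in $L^2(\Omega)$ whenever $f_n \to f$ in $L^2(\Omega)$. Here and below, $C$ does not depend on $n$.

We look for $C^1$ functions $\bU_n = (\bu_n,\bo_n)$ and $w_n$ of time, with values in $\cH_n$ and $Z_n$. We write
\[
\phi_n = g(w_n), \quad \mu_n = w_n - K_n \phi_n, \quad \rho_n = \rho(\phi_n), \quad \bJ_n = - \tfrac{\overline{\rho}_1 - \overline{\rho}_2}{2} m(\phi_n) \nabla \mu_n,
\]
and require that, for all $\bV = (\bv,\bz) \in \cH_n$ and $\psi \in Z_n$,
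\begin{subequations}\label{Gal}
\begin{align}
\label{Gal:U} (\pd_t(\rho_n \bU_n), \bV) & = ((\rho_n \bu_n + \bJ_n) \otimes \bU_n, \nabla \bV) - b_{\phi_n}(\bU_n,\bV) - (\phi_n \nabla \mu_n, \bv), \\
\label{Gal:phi} (\pd_t \phi_n, \psi) & = (\phi_n \bu_n - m(\phi_n) \nabla \mu_n, \nabla \psi).
\end{align}
\end{subequations}
Note that $\mu_n \in Z_n$, $|\phi_n| < 1$ and $\rho_n \geq \rho_* := \min(\overline{\rho}_1, \overline{\rho}_2) > 0$.

\paragraph{Initial data.}
Let $\bU_n(0)$ be the orthogonal projection of $\bU_0$ onto $\cH_n$. Since $|\phi_0| \leq 1$, the function $w^\theta = \pd_s \Psi(\cdot, \theta\phi_0)$ is bounded for each $\theta \in (0,1)$. As $n \to \infty$ we have $g(\Pi_n w^\theta) \to g(w^\theta) = \theta\phi_0$ in $L^2(\Omega)$, and by \eqref{convex}
\[
\limsup_{n \to \infty} S(g(\Pi_n w^\theta)) \leq S(\theta\phi_0) \leq \theta S(\phi_0) + (1-\theta) S(0).
\]
We take $w_n(0) = \Pi_n w^{\theta_n}$, where $\theta_n \to 1$ so slowly that
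\begin{equation}\label{data}
\phi_n(0) \to \phi_0 \text{ in } L^2(\Omega), \qquad \limsup_{n \to \infty} S(\phi_n(0)) \leq S(\phi_0).
\end{equation}
After discarding finitely many $n$, the mean value $\sigma_n$ of $\phi_n(0)$ satisfies $|\sigma_n| \leq 1 - \delta$, where $\delta = \frac12 (1 - |\overline{\phi_0}|)$.

\paragraph{Local solvability.}
The left-hand side of \eqref{Gal:phi} is $(\pd_r g(\cdot,w_n) \pd_t w_n, \psi)$, and its weight $\pd_r g$ is positive. So \eqref{Gal:phi} determines $\pd_t w_n$ as a continuous function of $(\bU_n,w_n) \in \cH_n \times Z_n$. Since $\rho_n$ is positive, \eqref{Gal:U} then determines $\pd_t \bU_n$ in the same way. By Peano's theorem there is a solution on a maximal interval $[0,T_n)$, and $T_n = \infty$ if this solution is bounded.

\subsection{Uniform estimates}
\paragraph{Energy identity.}
As $\rho$ is affine and $(\bu_n, \nabla\psi) = 0$, equation \eqref{Gal:phi} implies the mass balance $(\pd_t \rho_n, \psi) = (\rho_n \bu_n + \bJ_n, \nabla \psi)$ for $\psi \in Z_n$. The choice $\psi = \frac12 |\bU_n|^2 \in Z_n$ gives
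\[
(\pd_t \rho_n, \tfrac12 |\bU_n|^2) = ((\rho_n \bu_n + \bJ_n) \otimes \bU_n, \nabla \bU_n).
\]
We subtract this from \eqref{Gal:U} with $\bV = \bU_n$, and we take $\psi = \mu_n$ in \eqref{Gal:phi}. The results are
\begin{align*}
\frac{d}{dt} \frac12 (\rho_n \bU_n, \bU_n) & = - b_{\phi_n}(\bU_n,\bU_n) - (\phi_n \bu_n, \nabla \mu_n), \\
\frac{d}{dt} \Big( S(\phi_n) - \frac12 (K_n \phi_n, \phi_n) \Big) & = - (m(\phi_n) \nabla \mu_n, \nabla \mu_n) + (\phi_n \bu_n, \nabla \mu_n).
\end{align*}
Thus $E_n := \frac12 (\rho_n \bU_n, \bU_n) + S(\phi_n) - \frac12 (K_n \phi_n, \phi_n)$ satisfies
\begin{equation}\label{Gal:energy}
E_n(t) + \int_s^t (m(\phi_n) \nabla \mu_n, \nabla \mu_n) + b_{\phi_n}(\bU_n,\bU_n) \, d\tau = E_n(s), \qquad 0 \leq s \leq t < T_n.
\end{equation}
We have $E_n \geq \frac{\rho_*}{2} \|\bU_n\|^2 - C$, and $\limsup_n E_n(0) \leq \cE(\bU_0,\phi_0)$ by \eqref{data} and \eqref{mult}. Taking $\psi = 1$ shows that $\phi_n(t)$ has mean value $\sigma_n$ for all $t$, so Lemma \ref{lem:mean} applies to $w_n(t)$. Together with \eqref{coercive} and $\|w_n - \mu_n\|_{H^1} \leq C$, this yields
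\begin{equation}\label{bounds}
\sup_{t < T_n} \|\bU_n\|^2 + \int_0^{T_n} \|\nabla \bU_n\|^2 + \|\nabla \mu_n\|^2 \, dt \leq C, \qquad \|w_n\|_{H^1} + \|\phi_n\|_{H^1} \leq C(1 + \|\nabla \mu_n\|).
\end{equation}

\paragraph{Global solvability.}
Fix $n$, and let $m_* = \min m > 0$. Taking $\psi = w_n$ in \eqref{Gal:phi} and using the bound on $\bU_n$, we get
\[
\frac{d}{dt} S(\phi_n) = (\phi_n \bu_n + m(\phi_n) \nabla (K_n \phi_n - w_n), \nabla w_n) \leq C \|\nabla w_n\| - m_* \|\nabla w_n\|^2.
\]
Choose $R \geq \|\nabla w_n(0)\|$ such that the right-hand side is negative when $\|\nabla w_n\| > R$. The set $\{w \in Z_n^{\sigma_n} : \|\nabla w\| \leq R\}$ contains $w_n(0)$ and is compact by Lemma \ref{lem:mean}. Let $w^*$ maximise the continuous function $w \mapsto S(g(w))$ on this set. Then $S(\phi_n(0)) \leq S(g(w^*))$, and $S(\phi_n)$ has a negative derivative whenever it exceeds $S(g(w^*))$. Hence $S(\phi_n) \leq S(g(w^*))$ on $[0,T_n)$. By Lemma \ref{lem:level}, $w_n$ is bounded on $[0,T_n)$, and so $T_n = \infty$.

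\subsection{Passing to the limit}
Fix $T > 0$. Subsequences are not relabelled. By \eqref{bounds}, the functions $\bU_n$, $\phi_n$ and $w_n$ are bounded in $L^2(0,T;H^1)$, and we may assume that $w_n \rightharpoonup w$ in this space. For $n \geq k$, \eqref{Gal} gives
\[
\Big| \frac{d}{dt} (\phi_n, \zeta_k) \Big| + \Big| \frac{d}{dt} (\rho_n \bU_n, \bX_k) \Big| \leq C_k (1 + \|\nabla \mu_n\| + \|\nabla \bU_n\|),
\]
and the right-hand side is bounded in $L^2(0,T)$. Also, $\phi_n(t)$ and $\rho_n \bU_n(t)$ are uniformly bounded in $L^2(\Omega)$. The Arzel\`a--Ascoli theorem and a diagonal argument therefore provide $\phi \in C_w([0,T];L^2(\Omega))$ and $\bM \in C_w([0,T];\cH)$ such that
\begin{equation}\label{pointwise}
\phi_n(t) \rightharpoonup \phi(t), \qquad \mathbb{P}(\rho_n \bU_n)(t) \rightharpoonup \bM(t) \qquad \text{in } L^2(\Omega) \text{ for every } t \in [0,T].
\end{equation}
In particular $|\phi(t)| \leq 1$, $\phi(0) = \phi_0$ and $\bM(0) = \mathbb{P}(\rho(\phi_0)\bU_0)$.

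\paragraph{The phase field.}
By Lemma \ref{lem:compact}, $\phi_n \to \phi$ in $L^2(Q)$, and we may assume that $\phi_n(t) \to \phi(t)$ in $L^2(\Omega)$ for a.e.~$t$. From \eqref{monotone} we obtain
\[
\hat\alpha \|\phi_n - g(w)\|_{L^2(Q)}^2 \leq \int_0^T (w_n - w, \phi_n - g(w)) \, dt \to 0,
\]
as the first factor tends weakly to zero and the second converges strongly. Thus $\phi = g(w)$, that is, $|\phi| < 1$ and $w = a\phi + F'(\phi)$ a.e.~in $Q$. Since $K_n \phi_n \to K \star \phi$ in $L^2(Q)$, we have $\mu_n \rightharpoonup \mu := w - K \star \phi$ in $L^2(0,T;H^1(\Omega))$, and \eqref{weak:mu} holds.

\paragraph{The velocity and micro-rotation.}
For each $t \in [0,T]$, the Lax--Milgram lemma gives a unique $\bU(t) \in \cH$ with $\mathbb{P}(\rho(\phi(t))\bU(t)) = \bM(t)$. In particular $\bU(0) = \bU_0$. This way of recovering the velocity from the momentum is continuous: if $|\varphi_k| \leq 1$ and $\bV_k, \bV \in \cH$, then
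\begin{equation}\label{recover}
\varphi_k \to \varphi \ \text{ and } \ \mathbb{P}(\rho(\varphi_k)\bV_k) \rightharpoonup \mathbb{P}(\rho(\varphi)\bV) \ \text{ in } L^2(\Omega) \quad \Rightarrow \quad \bV_k \rightharpoonup \bV \text{ in } \cH.
\end{equation}
Indeed, $\rho_* \|\bV_k\| \leq \|\mathbb{P}(\rho(\varphi_k)\bV_k)\|$ is bounded. By \eqref{mult}, each weak cluster point $\bV'$ satisfies $\mathbb{P}(\rho(\varphi)\bV') = \mathbb{P}(\rho(\varphi)\bV)$, and so it equals $\bV$.

By \eqref{pointwise} and \eqref{recover}, $\bU_n(t) \rightharpoonup \bU(t)$ for a.e.~$t$. Lemma \ref{lem:compact}, applied to each component, shows that $\bU_n \to \bU$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;\HH^1_\sigma \times \HH^1)$.

\paragraph{The equations.}
By \eqref{mult}, $\rho_n \bu_n + \bJ_n \rightharpoonup \rho \bu + \bJ$ in $L^2(Q)$, so its tensor product with $\bU_n$ converges weakly in $L^1(Q)$ to $(\rho \bu + \bJ) \otimes \bU$. All other terms on the right-hand sides of \eqref{Gal} are covered directly by \eqref{mult}. We integrate \eqref{Gal} over $(0,t)$ with $\bV = \bX_k$ and $\psi = \zeta_k$, and use \eqref{pointwise} on the left-hand sides. In the limit we obtain the time-integrated forms of \eqref{weak:U} and \eqref{weak:phi} for these test functions.

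The right-hand side of \eqref{weak:phi} defines an element of $L^2(0,T;H^1(\Omega)^*)$. Since $\|\bU\|_{L^3}^2 \leq C\|\bU\| \|\bU\|_{H^1}$, we have $\bU \in L^4(0,T;L^3)$, and
\[
|((\rho \bu + \bJ) \otimes \bU, \nabla \bV)| \leq \|\rho \bu + \bJ\| \, \|\bU\|_{L^3} \|\nabla \bV\|_{L^6}
\]
shows that the right-hand side of \eqref{weak:U} defines an element of $L^{4/3}(0,T;D(\bA)^*)$. By density, the integrated equations hold for all $\psi \in H^1(\Omega)$ and $\bV \in D(\bA)$. This proves \eqref{weak:U}, \eqref{weak:phi} and the regularity of the time derivatives.

The embedding $L^2(0,T;H^1(\Omega)) \cap H^1(0,T;H^1(\Omega)^*) \subset C([0,T];L^2(\Omega))$, see \cite[Chapter III, Lemma 1.2]{Temam}, now gives $\phi \in C([0,T];L^2(\Omega))$. As $\bM$ is weakly continuous, \eqref{recover} gives $\bU \in C_w([0,T];\cH)$.

\paragraph{The energy inequality.}
Let $E(t) = \cE(\bU(t),\phi(t))$. Applying \eqref{convex} to both $\phi_n = g(w_n)$ and $\phi = g(w)$, we find
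\[
|S(\phi_n) - S(\phi)| \leq (\|w_n\| + \|w\|) \|\phi_n - \phi\| \to 0 \quad \text{in } L^1(0,T).
\]
The other terms of $E_n$ converge in $L^1(0,T)$ by the strong convergence of $\bU_n$ and $\phi_n$. Along a subsequence, therefore, $E_n(t) \to E(t)$ for all $t$ in a set $I \subset (0,T)$ of full measure. Recall also that $\limsup_n E_n(0) \leq E(0)$.

The integral in \eqref{Gal:energy} is a sum of squared $L^2$ norms of functions such as $\sqrt{m(\phi_n)} \nabla \mu_n$, which converge weakly by \eqref{mult}. By weak lower semicontinuity, \eqref{ene:ineq} holds for $s \in I \cup \{0\}$ and $t \in I$ with $t > s$. For arbitrary $t \in (s,T]$, choose $t_k \in I$ with $t_k \uparrow t$. Then $\phi(t_k) \to \phi(t)$ strongly and $\bU(t_k) \rightharpoonup \bU(t)$ weakly in $L^2(\Omega)$, so Fatou's lemma and \eqref{mult} give $E(t) \leq \liminf_k E(t_k)$. Hence \eqref{ene:ineq} holds at $t$ as well, and Theorem \ref{thm:main} is proved. \qed

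\begin{remark}[The coefficient of $|\div \bo|^2$]\label{rem:misprint}
In the statement of \cite[Theorem 3.1]{CL} the dissipation contains $2c_0 |\div \bo|^2$, whereas the proof given there and \eqref{ene:ineq} have $c_0 |\div \bo|^2$. The following example confirms that the factor $2$ is a misprint. On $\mathbb{T}^3 = (\R/\mathbb{Z})^3$ take $\rho = 1$, positive constant coefficients, $K = 0$ and $F(s) = (1+s)\log(1+s) + (1-s)\log(1-s)$. Let $\phi_0 = 0$, $\bu_0 = \bm{0}$ and $\bo_0 = \sqrt{2} \sin(2\pi x_1) \bm{e}_1$. Then $b_\phi(\cdot,\bU_0) = \lambda(\cdot,\bU_0)$ with $\lambda = 4\eta_r + 4\pi^2(c_0 + 2c_d)$. For any weak solution, $y = (\bU,\bU_0)$ satisfies
\[
y(0) = 1, \qquad y' = -\lambda y + (\bu \otimes \bo, \nabla \bo_0), \qquad \|\bu\|^2 + y^2 \leq \|\bU\|^2 \leq 1,
\]
so that $y'(0) = -\lambda$. With $c_0$ doubled in the dissipation, the Cauchy--Schwarz inequality for the corresponding form would give $y(t)^2 + 2(\lambda + 4\pi^2 c_0) \int_0^t y^2 \, d\tau \leq 1$, and hence $y'(0) \leq -\lambda - 4\pi^2 c_0$.
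\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ADG} H.~Abels, D.~Depner and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. \emph{J. Math. Fluid Mech.} 15 (2013), 453--480.

\bibitem{AGG} H.~Abels, H.~Garcke and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1150013.

\bibitem{AT} H.~Abels and Y.~Terasawa. Weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities and nonlocal free energies. \emph{Math. Methods Appl. Sci.} 43 (2020), 3200--3219.

\bibitem{AL} H.W.~Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{BPS} M.~Braukhoff, I.~Perugia and P.~Stocker. An entropy structure preserving space-time formulation for cross-diffusion systems: analysis and Galerkin discretization. \emph{SIAM J. Numer. Anal.} 60 (2022), 364--395.

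\bibitem{BDPS} M.~Burger, M.~Di Francesco, J.-F.~Pietschmann and B.~Schlake. Nonlinear cross-diffusion with size exclusion. \emph{SIAM J. Math. Anal.} 42 (2010), 2842--2871.

\bibitem{CL} K.S.~Chan and K.F.~Lam. Two phase micropolar fluid flow with nonlocal energies: Existence theory, nonpolar limits and nonlocal-to-local convergence. arXiv:2512.11124 (2025).

\bibitem{Eringen} A.C.~Eringen. Theory of micropolar fluids. \emph{J. Math. Mech.} 16 (1966), 1--18.

\bibitem{Frigeri} S.~Frigeri. Global existence of weak solutions for a nonlocal model for two-phase flows of incompressible fluids with unmatched densities. \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1955--1993.

\bibitem{GGGP} C.G.~Gal, A.~Giorgini, M.~Grasselli and A.~Poiatti. Global well-posedness and convergence to equilibrium for the Abels--Garcke--Gr\"un model with nonlocal free energy. \emph{J. Math. Pures Appl.} 178 (2023), 46--109.

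\bibitem{GGB} E.S.~Gawlik and F.~Gay-Balmaz. A conservative finite element method for the incompressible Euler equations with variable density. \emph{J. Comput. Phys.} 412 (2020), 109439. arXiv:1910.05707.

\bibitem{Hopf} E.~Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. \emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, Berlin, 1983.

\bibitem{Jungel} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. \emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem{KS} B.~Keith and T.M.~Surowiec. Proximal Galerkin: A structure-preserving finite element method for pointwise bound constraints. arXiv:2307.12444 (2023).

\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka and I.~Paw{\l}ow. Subdifferential operator approach to the Cahn--Hilliard equation with constraint. \emph{J. Differential Equations} 117 (1995), 320--356.

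\bibitem{Li} D.~Li. A regularization-free approach to the Cahn--Hilliard equation with logarithmic potentials. arXiv:2110.15095 (2021).

\bibitem{Minty} G.J.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Mityagin} B.S.~Mityagin. The zero set of a real analytic function. \emph{Math. Notes} 107 (2020), 529--530.

\bibitem{Stange} J.~Stange. On a bulk-surface Navier--Stokes--Cahn--Hilliard model: Existence of weak solutions and asymptotic limits. arXiv:2608.24647 (2026).

\bibitem{Temam} R.~Temam. \emph{Navier--Stokes Equations: Theory and Numerical Analysis}. North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
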